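# Ground-state symmetry transitions of discrete solitons in spin-orbit coupled Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground states of the discrete nonlinear Schrödinger (DNLS) equation with spin-orbit coupling (SOC) in two regimes, minimizing the energy over all complex fields of given norm. For wide solitons we prove that the ground state passes from on-site to asymmetric to inter-site as the inter-species attraction grows, and then breaks time reversal. The three thresholds are exponentially small, and we find their leading asymptotics. For narrow solitons we obtain the phase diagram, which has four phases. Asymmetric ground states occur there exactly when the ratio of inter- to intra-species attraction exceeds a threshold tending to the tribonacci constant 1.839…. All these solitons are orbitally stable.

## Introduction

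The realization of SOC in binary Bose-Einstein condensates [1], also in optical lattices [2], has drawn attention to their localized states. Continuous models support stripe solitons and gap solitons of several symmetry types [3], as well as solitons with intrinsically complex wavefunctions [4].

For deep lattices, Salerno and Abdullaev [5] derived a tight-binding model, the SO-DNLS. They found numerically that its lowest mode is on-site symmetric, inter-site symmetric or asymmetric according to the interactions. All their profiles have one real and one imaginary component, and stability was tested by time integration. Other studies of solitons in this and related lattices are also mainly numerical [6].

For the scalar DNLS there are rigorous results on ground states [7] and on wide on-site and inter-site modes [8]. Exponential asymptotics has been applied to chains with longer-range hopping [9], and asymmetric modes are known to mediate stability exchanges in chains with nonlinear coupling [10]. We know of no proof that the SO-DNLS has asymmetric or inter-site ground states, and of no formula for its transition points.

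This Letter supplies both. Theorem 1 shows that all three types in [5] occur as global energy minimizers, unique up to symmetries and stable for all times. Theorem 2 gives a sharp criterion for asymmetry at strong nonlinearity. Each of the three types also has a ground-state counterpart that breaks time reversal, and so lies outside the class of profiles in [5].

## Tight-Binding Model

We take the SO-DNLS with hopping $\Gamma>0$, SOC $\sigma>0$, Zeeman field $\Omega\ge0$, and attractive interactions $\gamma_1=\gamma_2=-a<0$, $\gamma_{12}=-b<0$. After a factor $i$ is removed from the first component, it reads $i\dot\phi_n=\partial E/\partial\bar\phi_n$ for $\phi_n=(u_n,v_n)^T$, with

$$
E=\sum_{n\in\mathbb Z}\Big[-2J\,\mathrm{Re}\,\phi_n^\dagger R_\theta\phi_{n+1}+\Omega\,\phi_n^\dagger\tau_3\phi_n-\tfrac12Q(\rho_n)\Big].\tag{1}
$$

Here $\tau_j$ are the Pauli matrices, $R_\theta$ is the counterclockwise rotation by $\theta$, and

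$$
Je^{i\theta}=\Gamma+\tfrac{i\sigma}{2},\quad \rho_n=(|u_n|^2,|v_n|^2)^T,\quad Q(\rho)=\rho^T\mathsf G\rho,\quad \mathsf G=\begin{pmatrix}a&b\\b&a\end{pmatrix}.
$$

A *ground state* minimizes $E$ at fixed $N=\sum|\phi_n|^2$. Besides the global phase, (1) has the symmetries

$$
\mathcal T:\phi_n\mapsto\phi_{n-1},\qquad \mathcal P:\phi_n\mapsto\tau_3\phi_{-n},\qquad \mathcal K:\phi_n\mapsto\bar\phi_n .
$$

Invariance is always meant up to a phase. A state is *real* if it is invariant under the time reversal $\mathcal K$, and *complex* otherwise. It is *on-site* (*inter-site*) if it is invariant under $\mathcal T^j\mathcal P$ or $\mathcal T^j\mathcal P\mathcal K$ for some even (odd) $j$. It is *asymmetric* if it is neither.

The map $\phi_n\mapsto(-1)^nR_{\pi/2}\bar\phi_n$ reverses the quadratic part of (1). Our results therefore also hold for the energy maximizers of the repulsive model.

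The following fact is standard [7,11].

**Lemma 1.** *Ground states exist. If there are finitely many up to phase and shifts, each is orbitally stable: initial data close to it in $\ell^2$ stay close to its phase orbit for all times.*

*Proof.* A packet of width $l$ at the band minimum costs $O(l^{-2})$ and gains interaction energy of order $l^{-1}$. So the infimum $E_*$ is below the linear one, and minimizing sequences do not vanish in $\ell^\infty$.

After shifts, a subsequence has a weak limit of norm $\vartheta N>0$, and its energy splits asymptotically between limit and remainder. Rescaling shows that a state of norm $\vartheta N$ has $E\ge\vartheta E_*$, strictly if $0<\vartheta<1$. Hence $\vartheta=1$ and the convergence is strong. Stability follows from the conservation of $E$ and $N$, because distinct phase orbits are a positive distance apart. ∎

## Weakly Nonlinear Case

For $\Omega=0$ the linear bands have minima at wavenumbers $\pm\theta$. The Zeeman term couples them through the momentum transfers $2\theta$ and $2\pi-2\theta$. When SOC dominates the hopping, $2\theta$ is near $\pi$, and these two processes jointly pin the soliton. Define

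$$
\epsilon=\frac{(a+b)N}{8J},\qquad k=\frac{\pi-2\theta}{\epsilon},\qquad \delta=\frac{b-a}{b+a},\qquad \eta=e^{-\pi^2/2\epsilon},
$$

$$
c=\cosh\frac{\pi k}2,\qquad s=\sinh\frac{\pi k}2,\qquad f=\frac{\pi k(1+k^2)}{\sinh\pi k}\in(0,1).
$$

Let $w(\kappa)=1+O(\kappa^2)$ be the bounded solution on $[0,\pi]$ of

$$
(1-\cos\kappa)\,w=w*w*w,\tag{2}
$$

where convolutions are taken over $[0,\kappa]$. Lemma 2 shows that $w$ exists and is unique and positive. Put $\Theta=(w*w)(\pi)$ and

$$
\delta_0=\frac{3\pi\Theta\,\Omega\,\eta}{J\epsilon^3},\qquad \Delta_1=\frac1{2fc},\quad \Delta_2=\frac1{2fs},\quad \Delta_3=\frac{s}{1-f}.\tag{3}
$$

Since $f\cosh\pi k>1$, we have $\Delta_1<\Delta_2<\Delta_3$.

**Theorem 1.** *Let $k$ lie in a fixed compact subset of $(0,\infty)$, and fix $\Delta_{\max}>\max\Delta_3$. Suppose that*

$$
L\eta\le\Omega/J\le\eta/(L\epsilon)\tag{4}
$$

*with $L$ sufficiently large, which forces $\epsilon\le L^{-2}$. Vary $\delta\in[0,\Delta_{\max}\delta_0]$ at fixed $a+b$. Then the ground state is unique up to symmetries and orbitally stable. There are thresholds $\delta_j=\delta_0[\Delta_j+o(1)]$, as $L\to\infty$, such that it has the following type.*

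| Range | Ground state |
|---|---|
| $\delta\le\delta_1$ | real, on-site |
| $\delta_1<\delta<\delta_2$ | real, asymmetric |
| $\delta_2\le\delta\le\delta_3$ | real, inter-site |
| $\delta>\delta_3$ | complex, inter-site |

*All three transitions are continuous.*

The proof needs the Fourier tail of the soliton envelope without any loss of powers of $\epsilon$. We write $G(y)=\int\hat G(q)e^{iqy}dq$ and let $\Pi$ project on $|q|\le\pi/\epsilon$. Set

$$
m(q)=1+4\epsilon^{-2}\sin^2(\epsilon q/2),\qquad F_0=\operatorname{sech}y,\qquad p=\hat F_0=\tfrac12\operatorname{sech}(\pi q/2).
$$

Then $2p^{*3}=(1+q^2)p$.

**Lemma 2.** *For small $\epsilon$, the equation $mF=2\Pi F^3$ has a real even solution $F=\Pi F$, continuous in $\epsilon$, with $\|F-F_0\|_{H^1}=O(\epsilon^2)$. Moreover $\hat F(q)=p(q)w_\epsilon(\epsilon q)$, where the $w_\epsilon\ge0$ are uniformly bounded and converge pointwise to $w$ on $[0,\pi]$.*

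The description of a Fourier tail by a Volterra equation comes from the formal method of Akylas and Yang [12]. The iteration below is of Petviashvili type [13].

*Proof. Existence.* On even $H^1$ functions, iterate from $F_0$ the map

$$
F\mapsto2\lambda\, m^{-1}\Pi F^3,\qquad \lambda=\big(\langle F,F_0\rangle_{H^1}/\|F_0\|_{H^1}^2\big)^{-3}.
$$

The multiplier $m^{-1}\Pi$ differs uniformly from $(1+q^2)^{-1}$ by $O(\epsilon^2)$. The compact operator $(1-\partial_y^2)^{-1}6F_0^2$ is self-adjoint in $H^1$, with eigenvalues $6/[j(j+1)]$, $j\ge1$. The factor $\lambda$ removes $j=1$, and the eigenfunction with $j=2$ is odd. The limiting map thus has a derivative of norm $1/2$ at $F_0$.

The iterates therefore stay within $O(\epsilon^2)$ of $F_0$ and converge. Their limit, multiplied by $\sqrt\lambda=1+O(\epsilon^2)$, is the solution.

*Bounds.* For $g=\hat F/p\ge0$, one iteration reads

$$
\tilde g(q)=\lambda\,\frac{1+q^2}{m(q)}\,\mathbb E_q[g(q_1)g(q_2)g(q_3)],\qquad |q|\le\pi/\epsilon .\tag{5}
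$$

Here the $q_i$ are independent with density $p$, conditioned on $\sum q_i=q$. For large $|q|$, the density of $x_i=q_i/q$ is at most $Ce^{-\pi|q|(\sum|x_i|-1)/2}$. It tends to the uniform density on the simplex $x_i\ge0$, for which $\mathbb E\sum x_i^2=1/2$. So there is $q_0$ with

$$
\mathbb E_q\sum(1+q_i^2)\le\tfrac23(1+q^2)\qquad\text{for }|q|\ge q_0.
$$

Put $\ell(q)=\epsilon^2+\min(\epsilon^2q^2,\pi^2)$. The prefactor in (5) differs from 1 by at most $C_1\ell(q)$. We claim that, for a large fixed $\Lambda$ and all small $\epsilon$, the iterates satisfy

$$
|g-1|\le e^{\Lambda\ell}-1 .\tag{6}
$$

For $|q|>\pi/\epsilon$ this is trivial. For $|q|\le q_0$ it follows from $\|F^3-F_0^3\|_{L^1}=O(\epsilon^2)$. In the remaining range it follows by induction from (5), provided that

$$
\log\mathbb E_q\,e^{\Lambda\sum\ell(q_i)}\le(\Lambda-C_1)\ell(q).\tag{7}
$$

It suffices to check (7) along sequences with $\epsilon\to0$ and $\epsilon|q|\to\kappa\in[0,\pi]$.

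If $\kappa=0$, the left side is at most $\frac23\Lambda\ell+O(\ell^2)$, so $\Lambda>3C_1$ is enough.

If $\kappa>0$, the left side tends to $\Lambda\kappa^2-\psi(\Lambda\kappa^2)$, where $\psi(t)=-\log\mathbb E\,e^{-t(1-\sum x_i^2)}$. This function is concave, vanishes at $0$ and tends to infinity. Hence $\psi(\Lambda\kappa^2)\ge\kappa^2\psi(\Lambda\pi^2)/\pi^2>C_1\kappa^2$ for large $\Lambda$.

This proves (6), and so $|w_\epsilon(\kappa)-1|\le C(\epsilon^2+\kappa^2)$ on $[0,\pi]$.

*Convergence.* By (5), $w_\epsilon$ satisfies (2) up to $o(1)$ at each $\kappa>0$. Let $d=\limsup|w_{\epsilon_j}-w_{\epsilon'_j}|$ for two sequences tending to zero. Then $d\le C\kappa^2$, and Fatou's lemma gives

$$
d(\kappa)\le(1+C\kappa^2)\frac6{\kappa^2}\int_0^\kappa(\kappa-t)\,d(t)\,dt .
$$

The right side maps $\kappa^2$ to $\frac12(1+C\kappa^2)\kappa^2$. So $d$ vanishes near $0$, and then everywhere by Gronwall's inequality. The same argument gives uniqueness for (2). That equation also shows that $w$ has no first zero. ∎

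**Proof of Theorem 1.**

*Step 1: exact rewriting.* Redefine $\epsilon$ by $N=4J\epsilon\|F\|_2^2/(a+b)$. This changes $\epsilon$ by a factor $1+O(\epsilon^2)$, and hence $k$, $\eta$ and $\delta_0$ by factors $1+o(1)$. For any real $\xi$, every state can be written as

$$
\phi_n=2\epsilon\sqrt{\frac J{a+b}}\;R_{(ky_n-n\pi)/2}\,Z(y_n),\qquad y_n=\epsilon(n-\xi),\tag{8}
$$

with $Z=\Pi Z$ and $\|Z\|_2=\|F\|_2$. Changing $\xi$ translates and rotates $Z$. By Poisson summation, $E+2JN$ is a positive multiple of $\mathcal E_0+\mathcal V$, where

$$
\mathcal E_0=\int\big[Z^\dagger(m-1)Z-|Z|^4\big]dy,
$$

$$
\mathcal V=-2\int|Z|^4\cos\big[2\pi(\xi+y/\epsilon)\big]dy+\frac{\Omega}{J\epsilon}\sum_nM_n+\delta\epsilon\sum_nM_n^2,\tag{9}
$$

$$
M_n=(-1)^nZ(y_n)^\dagger(\tau_3\cos ky_n-\tau_1\sin ky_n)Z(y_n).
$$

On bounded sets of $H^1$, $\mathcal V$ and its derivatives in $Z$ and $\xi$ are $O(\epsilon)$. For the first term this follows on integrating by parts. The other two have exponentially small coefficients, and $\epsilon\partial_y$ is bounded on the range of $\Pi$.

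*Step 2: localization of minimizers.* We have $m-1\ge4q^2/\pi^2$ on the range of $\Pi$, and $\|Z\|_\infty^2\le\|Z\|_2\|Z'\|_2$. So minimizers are bounded in $H^1$. Their Euler-Lagrange equation then bounds them in $H^2$, and their energy is $\int(|Z'|^2-|Z|^4)+o(1)$.

Comparison with $F$ shows that they form a minimizing sequence for this continuum functional at $\|Z\|_2^2=2$. Apply the compactness theorem for the scalar NLS [11] to $|Z|$. Together with the $H^2$ bound, it shows that subsequences converge in $H^1$, up to translations, to $F_0z$ with $z$ a constant unit spinor.

Taking the $L^2$-nearest point of the family of translates of $Fz$ therefore gives unique coordinates $(\xi,z,Y)$, with $Y$ small and

$$
Z=\big(1-\|Y\|_2^2/\|F\|_2^2\big)^{1/2}Fz+Y .
$$

Here $Y$ is orthogonal to $F\,\mathbb C^2$ and to $F'z$ in the real $L^2$ product.

*Step 3: reduction.* The function $Fz$ is an exact constrained critical point of $\mathcal E_0$. As $\epsilon\to0$, the Hessian in $Y$ consists of $1-\partial_y^2-6F_0^2$ and three copies of $1-\partial_y^2-2F_0^2$. These are coercive under our orthogonality conditions [14]. Coercivity in $H^1$ holds uniformly for small $\epsilon$, because $m^{-1/2}\Pi\to(1+q^2)^{-1/2}$ uniformly and $F\to F_0$ in $H^1$.

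The energy is thus uniformly convex in $Y$ on a fixed ball, with a unique smooth minimizer $Y(\xi,z)$. Let $r$ bound the $H^{-1}$ norm of $\nabla_Z\mathcal V(Fz)$ and of its derivatives in $(\xi,z,\delta/\delta_0)$ up to a fixed order. The implicit function theorem gives $Y=O(r)$, and the reduced energy is

$$
\mathcal E_0(F)+\mathcal V(Fz)+O(r^2),
$$

with the same bounds on derivatives.

Lemma 2 gives $|\widehat{F^j}(q)|\le C(1+|q|)^{j-1}e^{-\pi|q|/2}$. The gradients of the first two terms of (9) are concentrated near $|q|=\pi/\epsilon$, where the $H^{-1}$ weight supplies a factor $\epsilon$. Consequently

$$
r\le C\Big(\frac\eta\epsilon+\frac\Omega{J\epsilon}+\delta_0\Big),
$$

and (4) yields $r^2=o(\delta_0)$.

*Step 4: the reduced energy.* Put $S_j=z^\dagger\tau_jz$. The first term of $\mathcal V(Fz)$ is the usual Peierls-Nabarro potential. It is $O(\eta^2\epsilon^{-3})=O(\delta_0/L)$.

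For the second term, Poisson summation gives exactly

$$
\epsilon\sum M_n=(\Phi_-+\Phi_+)S_3\cos\pi\xi+(\Phi_--\Phi_+)S_1\sin\pi\xi,
$$

where $\Phi_\pm=2\pi\widehat{F^2}(\pi/\epsilon\pm k)$. As a function of $q'$, the product $e^{\pi q/2}p(q')p(q-q')$ differs from the indicator of $[0,q]$ by a bounded amount in $L^1$. Also $w_\epsilon\to w$ in $L^2(0,\pi)$. Hence

$$
\Phi_\pm=2\pi\epsilon^{-1}\eta\,e^{\mp\pi k/2}\,[\Theta+o(1)].
$$

The third term is a Riemann sum, with $\int F_0^4=\frac43$ and $\int F_0^4\cos2ky=\frac43f$.

Put $\Delta=\delta/\delta_0$. Up to a constant, the reduced energy is $\frac23\delta_0[V+o(1)]$, where

$$
V=2\,(cS_3\cos\pi\xi+sS_1\sin\pi\xi)+\Delta\big[(1+f)S_3^2+(1-f)S_1^2\big].\tag{10}
$$

The error is small with any fixed number of derivatives.

*Step 5: symmetries.* By (8), the exact reduced energy is invariant under

$$
\mathcal T:(\xi+1,-S_1,S_2,-S_3),\quad \mathcal P:(-\xi,-S_1,-S_2,S_3),\quad \mathcal K:(\xi,S_1,-S_2,S_3).\tag{11}
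$$

Put $A=S_3^2$, $B=S_1^2$ and $\varrho=(c^2A+s^2B)^{1/2}$. Since $V\ge-2\varrho$ and $\min V$ is uniformly negative, $\varrho$ is bounded below at minimizers. In that region the minimizing $\xi$ is nondegenerate and unique modulo 2.

This uniqueness and (11) identify the symmetry exactly. The state is on-site if and only if $B=0$, inter-site if and only if $A=0$, and real if and only if $A+B=1$.

After minimization in $\xi$, the energy is even in each $S_j$. By Whitney's theorem on even functions [15], it is a smooth function of $(A,B)$ on the relevant part of the triangle $A,B\ge0$, $A+B\le1$. It is $C^2$-close, in $(A,B,\Delta)$, to

$$
\tilde V=-2\varrho+\Delta[(1+f)A+(1-f)B].
$$

Each point $(A,B)$ corresponds to one state up to symmetries.

*Step 6: minimization.* For small $\Delta$, both $\tilde V_A$ and $\tilde V_A-\tilde V_B$ are negative, so the minimizer is $(1,0)$. For $\Delta$ bounded away from zero,

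$$
c^{-2}\tilde V_A-s^{-2}\tilde V_B=\Delta\,\frac{f\cosh\pi k-1}{c^2s^2}>0 .
$$

Minimizers therefore lie on the edge $A+B=1$ or the edge $A=0$. On each of these, $\tilde V$ has positive second derivative.

Along $A+B=1$, the slope in $A$ is $2\Delta f-1/c$ at $A=1$ and $2\Delta f-1/s$ at $A=0$. Along $A=0$, the slope in $B$ is $\Delta(1-f)-s$ at $B=1$. These slopes have simple zeros at $\Delta_1<\Delta_2<\Delta_3$.

So the minimizer is unique. It rests at $(1,0)$ until $\Delta_1$, moves along the real edge until $\Delta_2$, rests at $(0,1)$ until $\Delta_3$, and then enters the edge $A=0$. The strict inequalities and simple zeros all persist under $C^2$-small perturbations. Lemma 1 gives stability. ∎

## Strongly Nonlinear Case

We now turn to the anticontinuum regime [16]. Scale $a=N=1$, so that energies are in units of $aN$, and put $\beta=b/a>1$. Let $\beta_T=1.839\ldots$ be the real root of $\beta^3=\beta^2+\beta+1$, and define

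$$
\beta_*=10+3\sqrt{13},\qquad \Omega_1=\frac{\beta-1}2,\qquad \Omega_2=\frac{(\beta+1)\sqrt{\beta-1}}{2(\sqrt{\beta+1}+\sqrt2)} .
$$

**Theorem 2.** *Let $\beta$ lie in a fixed compact subset of $(1,\infty)\setminus\{\beta_*\}$ and $\Omega\ge0$ in a fixed bounded interval. For sufficiently small $J$, uniformly in $\sigma/\Gamma$, there are thresholds*

$$
\beta_c=\beta_T+O(J^2),\qquad \Omega_s,\Omega_a=\Omega_1+O(J^2),\qquad \Omega_c,\Omega_r=\Omega_2+O(J^2)
$$

*with the following properties.*

*(i) For $\beta\le\beta_c$ the ground state is on-site. It is complex for $\Omega<\Omega_s$ and real otherwise.*

*(ii) For $\beta_c<\beta<\beta_*$ one has $\Omega_c<\Omega_r<\Omega_a$ and $\Omega_r-\Omega_c=O(\Gamma^2\sigma^2)$. There are four phases, separated by continuous transitions:*

| Range | Ground state |
|---|---|
| $\Omega\le\Omega_c$ | complex, on-site |
| $\Omega_c<\Omega<\Omega_r$ | complex, asymmetric |
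| $\Omega_r\le\Omega<\Omega_a$ | real, asymmetric |
| $\Omega\ge\Omega_a$ | real, on-site |

*(iii) For $\beta>\beta_*$ the second phase is replaced by a single first-order transition at $\Omega_2+O(J^2)$.*

*The ground state is unique up to symmetries, except at that first-order transition, where there are two. All ground states are orbitally stable.*

**Proof.**

*Step 1: concentration.* Consider a site with $\rho_n=\nu\,(x,1-x)^T$. Its local energy is $\nu e(x)+\frac12\nu(1-\nu)Q(x,1-x)$, where $Q(x,1-x)\ge1$ and

$$
e(x)=\Omega(2x-1)-\tfrac12-(\beta-1)x(1-x).
$$

The hopping energy is at least $-2J$. Comparison with single-site states shows that a ground state has a site, say $n=0$, with $\nu\ge1-4J$. At that site $x$ is close to $\max(x_0,0)$, where $x_0=\frac12-\Omega/(\beta-1)$.

The chemical potential is $-\omega$, with $\omega$ close to

$$
\omega_0(x)=Q(x,1-x)-\Omega(2x-1).
$$

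We have $\omega_0(0)=1+\Omega$ and $\omega_0(x_0)=\bar\omega:=(1+\beta)/2$. It follows that $\omega-\Omega\ge1-o(1)$.

*Step 2: elimination of the tails.* Put $g_{1,2}=(\omega\pm\Omega)^{-1}$. For given $\phi_0$, the stationary equations at $n\ne0$ are linear once the small potentials $m_n=\mathsf G\rho_n$ are prescribed. Their solution is $\phi_n=\mathsf M_n(m)\phi_0$, with real matrices analytic in $m\in\ell^1$ and in the parameters. Thus $\rho_n$ is linear in $U=|u_0|^2$, $V=|v_0|^2$ and $\mathrm{Re}\,u_0\bar v_0$.

The substitutions $\phi_n\to\tau_3\phi_n$ and $\phi_n\to(-1)^n\tau_3\phi_n$ reverse $\sigma$ and $\Gamma$ respectively. Both reverse $\mathrm{Re}\,u_0\bar v_0$. So the coefficients of $U$ and $V$ are even in $\Gamma$ and in $\sigma$, and the third coefficient is odd in each. The relative phase therefore enters only through

$$
\zeta=\Gamma\sigma\,\mathrm{Re}\,u_0\bar v_0 .
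$$

Treat $\zeta,\Gamma^2,\sigma^2$ as independent small variables. The implicit function theorem solves $m_n=\mathsf G\rho_n(m)$ uniquely and analytically in them. The terms of $E+\omega N$ that involve the tails then sum to an analytic function $\mathcal F(U,V,\omega,\zeta,\Gamma^2,\sigma^2)$. By reflection, $\mathcal F$ is even in $\zeta$.

At $\Gamma^2=\sigma^2=0$ only the sites $\pm1$ contribute. They are driven by $JR_{\mp\theta}\phi_0$, whose squared components contain the cross terms $\pm(\zeta,-\zeta)$. With $\mathbf p=(g_1^2,-g_2^2)^T$, we obtain

$$
\mathcal F\big|_{\Gamma^2=\sigma^2=0}=\sum_\pm\operatorname*{stat}_{m\in\mathbb R^2}\Big[\tfrac12m^T\mathsf G^{-1}m\mp\zeta\sum_{i=1,2}\frac{p_i}{g_i(1-g_im_i)}\Big],
$$

where "stat" is the value at the small stationary point. Expanding about $m=\pm\zeta\mathbf l$, with $\mathbf l=\mathsf G\mathbf p$, gives $-D\zeta^2+D_4\zeta^4+O(\zeta^6)$, where

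$$
D=Q(\mathbf p),\qquad D_4=-2\sum_ip_ig_i^2l_i^3-4Q(p_1g_1l_1,\,p_2g_2l_2).\tag{12}
$$

Since $\rho_1-\rho_{-1}$ is odd in $\zeta$, we also have

$$
\rho_1-\rho_{-1}=2\zeta\,[\mathbf p+O(J^2)].\tag{13}
$$

*Step 3: the reduced energy.* Write $(U,V)=\nu(x,1-x)$, $\zeta^2=\nu^2\lambda$ and $h=\Gamma^2\sigma^2$. Define

$$
W(x,\lambda)=\operatorname*{stat}_{\nu,\omega}\Big[\nu\Omega(2x-1)-\tfrac12\nu^2Q(x,1-x)+\omega(\nu-1)+\mathcal F\Big].\tag{14}
$$

The stationary point near $(1,\omega_0(x))$ is nondegenerate. So $W$ is analytic for small $\lambda$ and $J$ wherever $\omega_0(x)>\Omega$, including negative $x$ and $\lambda$.

On the region $0\le\lambda\le hx(1-x)$, $W$ is the energy of a normalized state. By Step 1, every ground state is such a state. Ground states thus correspond exactly to the minimizers of $W$ in this region with $x$ near $\max(x_0,0)$. Each point determines one state up to symmetries.

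Uniqueness of the tails and (13) identify the types:

- The corner $(0,0)$ is real and on-site.
- The edge $\lambda=0$, $x>0$ is complex and on-site, being invariant under $\mathcal{PK}$.
- The arc $\lambda=hx(1-x)$, $x>0$ is real and asymmetric.
- The interior is complex and asymmetric.

In the limit $J=\lambda=0$ we have $W=e(x)$, $W_{xx}=2(\beta-1)>0$ and $W_\lambda=-D$. With $\chi=g_1/g_2+g_2/g_1$,

$$
D=g_1^2g_2^2\,(\chi^2-2-2\beta).
$$

At $x=x_0$, where $\omega=\bar\omega$, the quantity $\chi$ increases from $2$ to $\infty$ as $\Omega$ runs over $[0,\bar\omega)$. So $D$ has exactly one zero there. It is simple and lies at $\Omega=\Omega_2$.

*Step 4: curvature at $D=0$.* Eliminate $U$ and $V$ from (14) first. To second order in $\omega-\bar\omega$ and $\lambda$, and up to a constant, this leaves

$$
\frac{(\omega-\bar\omega)^2}{1+\beta}-D_\omega(\omega-\bar\omega)\lambda+D_4\lambda^2 .
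$$

Therefore

$$
\mathcal C:=\tfrac12\big(W_{\lambda\lambda}-W_{x\lambda}^2/W_{xx}\big)=D_4-\tfrac14(1+\beta)D_\omega^2 .
$$

At $D=0$ we have $2\beta=\chi^2-2$ and $j:=p_1l_1=-p_2l_2=\frac12(g_1^4-g_2^4)\ne0$. Equation (12) gives

$$
D_4=j^2g_1g_2\big[\chi(\chi^2-4)+4(\chi^2-\chi-2)\big],\qquad D_\omega=4j(g_2-g_1).
$$

Since $(g_2-g_1)^2=g_1g_2(\chi-2)$, we find

$$
\mathcal C=j^2g_1g_2\,(\chi-2)(4+6\chi-\chi^2).\tag{15}
$$

This is positive for $\chi<3+\sqrt{13}$, that is, for $\beta<\beta_*$. It is negative for $\beta>\beta_*$.

*Step 5: candidate minimizers.* For $\Omega$ above $\Omega_1$ by a fixed amount, $W_x>0$ and the corner is the minimizer. We may thus keep $\Omega$ below a constant lying between $\max(\Omega_1,\Omega_2)$ and $\bar\omega$.

Continue the edge and the arc to negative $x$. On each, $W$ is strictly convex, with minimum at $x_c$ and $x_r$ respectively. Both equal $x_0+O(J^2)$ and decrease with $\Omega$. Define $\Omega_s$ and $\Omega_a$ as their zeros.

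At these two minima, $W_\lambda=-D+O(J^2)$ in $C^1$. It therefore changes sign once, from positive to negative, at points we call $\Omega_c$ and $\Omega_r$.

The first-order conditions for a minimum allow:

- the corner exactly when $\Omega\ge\max(\Omega_s,\Omega_a)$;
- the edge point exactly when $\Omega<\Omega_s$ and $\Omega\le\Omega_c$;
- the arc point exactly when $\Omega_r\le\Omega<\Omega_a$.

Each of the equalities $\Omega_s=\Omega_a$, $\Omega_s=\Omega_c$ and $\Omega_a=\Omega_r$ is equivalent to $\nabla W(0,0)=0$. At $J=0$ this requires $\Omega=\Omega_1$, so that $g_2/g_1=\beta$, and $D=0$. The latter reads

$$
\beta^4-2\beta^3+1=(\beta-1)(\beta^3-\beta^2-\beta-1)=0 .
$$

The simple root $\beta_T$ continues to a unique $\beta_c$, at which all four thresholds coincide. Away from $\beta_T$ their order follows from the sign of $D$ at $\Omega_1$. By continuity, $\Omega_c<\Omega_s<\Omega_a$ and $\Omega_r<\Omega_a$ for all $\beta>\beta_c$. These inequalities are reversed for $\beta<\beta_c$.

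Interior critical points require $\Omega$ near $\Omega_2$. Since $\mathcal C\ne0$, the unconstrained critical points there form a single branch, along which $d\lambda/d\Omega$ is close to $(dD/d\Omega)/(2\mathcal C)$. This branch crosses the continued edge at $\Omega_c$ and the continued arc at $\Omega_r$. Hence $\Omega_r-\Omega_c=O(h)$, with the sign of $\mathcal C\,x_c(\Omega_c)$, which is that of $\mathcal C(\beta-\beta_c)$.

*Step 6: conclusion.* If $\mathcal C>0$, an interior critical point exists exactly for $\Omega_c<\Omega<\Omega_r$. Every $\Omega$ then admits exactly one candidate, and it depends continuously on $\Omega$. This proves (i) and (ii).

If $\mathcal C<0$, the interior critical point is a saddle, and the edge and arc compete on $[\Omega_r,\Omega_c]$. The arc energy minus the edge energy is $h[-x_0(1-x_0)D+O(J^2)]$, with the error in $C^1$. It is strictly decreasing near $\Omega_2$ and so vanishes once. This proves (iii). Lemma 1 again gives stability. ∎

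## Parameter estimates and conclusion

For $k=1/2$, Eq. (3) gives $\Delta_1\approx0.44$, $\Delta_2\approx0.67$ and $\Delta_3\approx5.9$. The absolute scales in Theorem 1 are exponentially small, so the strongly nonlinear regime is the more accessible one in experiments. There the ratio $\beta=6$, used for the asymmetric mode in [5], gives the window $1.93<\Omega/(aN)<2.5$ as $J/(aN)\to0$. By (13), its signature is that the two components lean to opposite sides of the central site.

Both theorems hold on open sets of parameters, but we have not evaluated how large $L$ or how small $J$ must be. They do not cover the intermediate values simulated in [5], where the asymmetric and inter-site ranges were reported in the opposite order.

In summary, the SO-DNLS has stable on-site, inter-site and asymmetric ground states, and each type occurs both with and without time-reversal symmetry. In the two regimes treated here we have found every ground-state transition, its order, and its location to leading order.
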